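\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}_t^{\alpha}}
\newcommand{\E}{\mathcal{E}_A}
\newcommand{\R}{\mathbb{R}}

\keywords{Semi-linear fractional wave equations, Dirichlet forms, weak solutions, continuation, blow-up criterion}

\begin{document}

\title[Semi-linear super-diffusive equations]{A short proof of well-posedness for semi-linear super-diffusive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the local well-posedness theorem of Alvarez, Gal, Keyantuo and Warma for
\[
\begin{cases}
\D u(t)+Au(t)=f(u(t)), & 1<\alpha<2,\\
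u(0)=u_0\in D(A^{1/\alpha}),\quad u'(0)=u_1\in L^2(X), &
\end{cases}
\]
where $\D$ is the Caputo derivative and $A$ comes from a Dirichlet form. The linear theory is reduced to one scalar inequality. After a cut-off of the nonlinearity, a single contraction gives existence, uniqueness, extension and a blow-up criterion, in the subcritical, critical and supercritical ranges at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note deals with the construction and continuation of solutions of the semi-linear \emph{super-diffusive} problem
\begin{equation}\label{NL}
\begin{cases}
\D u+Au=f(u) & \text{in } X\times(0,T),\\
u(0)=u_0,\quad u'(0)=u_1 & \text{in } X.
\end{cases}
\end{equation}
Here $1<\alpha<2$, $f\in C^1(\R)$, and $A$ is the self-adjoint operator of a Dirichlet form on a finite measure space $X$. Write $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ for $\beta>0$, and $(k*u)(t)=\int_0^tk(t-s)u(s)\,ds$. The Caputo derivative of a smooth function is
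\begin{equation}\label{cap}
\D u=g_{2-\alpha}*u''.
\end{equation}
For functions that are only $C^1$ in time we use its usual extension
\begin{equation}\label{capw}
\D u=\partial_t^2\Big(g_{2-\alpha}*\big(u-u(0)-tu'(0)\big)\Big),
\end{equation}
with $\partial_t^2$ taken in the sense of distributions. The solutions we construct also satisfy the equation with \eqref{cap}; see Remark \ref{rem-cap}.

For elliptic operators on bounded domains, Sakamoto and Yamamoto \cite{SY} solved the linear problem by eigenfunction expansion, and Kian and Yamamoto \cite{KY} treated the semi-linear one by Strichartz estimates. Alvarez, Gal, Keyantuo and Warma \cite{AGKW} proved local well-posedness of \eqref{NL} in $D(A^{1/\alpha})\times L^2(X)$ for Dirichlet forms satisfying a Sobolev inequality. They use two contraction arguments, one for each range of $\alpha$, on balls whose norms involve $u'$ and, in the second range, a space-time Lebesgue norm. A further contraction extends the solution, and a Cauchy sequence argument at the maximal time gives a blow-up alternative. The same authors removed the compactness of the resolvent in \cite{AGKW2}. Mild solutions for the Laplacian in Lebesgue spaces are studied in \cite{AS,CCA}, again by a contraction on a ball for a short time. In \cite{AS}, uniqueness outside that ball and continuation are separate steps.

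The proof given here is shorter for the following reasons.
\begin{itemize}
\item The whole linear theory comes from the scalar inequality \eqref{scalar}. We keep the convolution on its right-hand side, instead of estimating it by a power of $T$.
\item In every range of $\alpha$, the map $v\mapsto f(v)$ is Lipschitz from balls of $D(A^{1/\alpha})$ into $L^2(X)$. So there is only one case, and neither $u'$ nor a space-time norm enters the fixed point argument.
\item We cut off this map outside a ball and solve the resulting problem \emph{for all times}. Every weak solution of \eqref{NL} is then an initial piece of one of these global solutions. The equation is never restarted at a positive time, which is the step that the memory term makes laborious. No invariant set, Gronwall lemma or limit at the maximal time is needed.
\end{itemize}
The tools are classical, and only their arrangement is offered as new. Viewing $f$ as a locally Lipschitz map on a fractional power space is the method of Henry \cite{He}. The cut-off is a standard device, familiar from the construction of solutions of stochastic equations up to an explosion time. The weighted norm is due to Bielecki \cite{Bi}.

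Theorem \ref{local} contains the main theorem of \cite{AGKW}, Theorem 4.4 there, at full strength. (We use the numbering of the arXiv version.) Theorem \ref{maximal} contains the extension theorem \cite[Theorem 4.5]{AGKW}, and shows that $\|A^{1/\alpha}u\|_{L^2}$ is unbounded if the maximal time is finite. We do not prove the additional assertion of \cite[Theorem 4.6]{AGKW} that $\|u'\|_{L^2}$ is then unbounded as well. The argument given there does not establish it either; see Remark \ref{rem-vel}.

Section \ref{frame} fixes the setting. It includes short proofs of two classical estimates that are quoted in \cite{AGKW}, so that no result of that paper is used. The linear problem is solved in Section \ref{lin} and the main results are stated in Section \ref{semi}. Section \ref{ex} contains an example and some complements, and Section \ref{proofs} the fixed point argument.

\section{Functional framework}\label{frame}

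\subsection{Energy forms and Sobolev embeddings}

Let $(X,m)$ be a finite measure space. We write $\|\cdot\|_p$ for the norm of the real space $L^p(X)$, and $(\cdot,\cdot)$ for the inner product of $L^2(X)$. Let $\E$ be a symmetric Dirichlet form on $L^2(X)$, with domain $V_{1/2}$ and associated self-adjoint operator $A\ge0$. We use the Markov property only through the fact that $e^{-tA}$ is a contraction in the $L^1$ norm \cite[Sections 1.3 and 1.4]{Da}.

The standing assumptions are those of \cite{AGKW}: the embedding $V_{1/2}\hookrightarrow L^2(X)$ is compact, the first eigenvalue of $A$ is positive, and
\begin{equation}\label{sob}
V_{1/2}\hookrightarrow L^{2q_A}(X)\quad\text{for some } q_A\in(1,\infty].
\end{equation}
Put
\[
\gamma:=\frac1\alpha\in\Big(\frac12,1\Big),\qquad
\theta:=\frac{q_A}{2(q_A-1)}\quad\Big(\theta:=\frac12\text{ if }q_A=\infty\Big).
\]
Let $(\varphi_n)$ be an orthonormal basis of eigenfunctions, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, and write $v_n=(v,\varphi_n)$. For $s>0$ let $V_s=D(A^s)$, with $\|v\|_{V_s}^2=\sum_n\lambda_n^{2s}v_n^2$, and let $V_{-s}$ be its dual. Since $\gamma>1/2$, the formula $\langle Av,\varphi\rangle=\E(v,\varphi)$ defines a bounded operator $A:V_\gamma\to V_{-\gamma}$.

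The following embeddings go back to Varopoulos \cite{Va}. The proof combines Nash's argument \cite{Na} with the frequency splitting in \cite[Theorem 1.38]{BCD}.

\begin{lemma}\label{embed}
If $s>\theta$, then $V_s\hookrightarrow L^\infty(X)$. If $0<s<\theta$, then $V_s\hookrightarrow L^p(X)$ with $p=2\theta/(\theta-s)$. Consequently $V_\theta\hookrightarrow L^p(X)$ for all $p<\infty$.
\end{lemma}

\begin{proof}
H\"older's inequality and \eqref{sob} give $\|v\|_2^{2+1/\theta}\le C\E(v,v)\|v\|_1^{1/\theta}$. Hence, for $h\in L^2(X)$ with $\|h\|_1=1$, the function $y(t)=\|e^{-tA}h\|_2^2$ satisfies $y'\le-cy^{1+1/(2\theta)}$, and so $y(t)\le Ct^{-2\theta}$. By duality, $\|e^{-tA}\|_{L^2\to L^\infty}\le Ct^{-\theta}$.

Let $\|v\|_{V_s}=1$ and $\Lambda>0$. The block $w=\sum_{\Lambda/2<\lambda_n\le\Lambda}v_n\varphi_n$ satisfies
\[
\|w\|_\infty\le C\Lambda^\theta\|e^{A/\Lambda}w\|_2\le C\Lambda^{\theta-s}.
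\]
If $s>\theta$, summing over $\Lambda=2^j\lambda_1$, $j\ge0$, proves the first claim. If $s<\theta$, summing over the dyadic blocks below $\Lambda$ gives $\|\sum_{\lambda_n\le\Lambda}v_n\varphi_n\|_\infty\le C_1\Lambda^{\theta-s}$. Given $\tau>0$, choose $\Lambda$ so that this bound equals $\tau$. By Chebyshev's inequality,
\[
m\{|v|>2\tau\}\le\tau^{-2}\sum_{n:\ C_1\lambda_n^{\theta-s}>\tau}v_n^2 .
\]
Multiplying by $\tau^{p-1}$ and integrating, we get $\|v\|_p^p\le C\sum_n\lambda_n^{(\theta-s)(p-2)}v_n^2=C$, because $(\theta-s)(p-2)=2s$.
\end{proof}

\subsection{The Caputo derivative and Mittag-Leffler functions}

Recall that $g_\beta*g_{\beta'}=g_{\beta+\beta'}$. For $u\in C^1([0,T];L^2(X))$ and $k\in L^1((0,T);V_{-\gamma})$ we have
\begin{equation}\label{volt}
\D u=k\quad\Longleftrightarrow\quad u=u(0)+tu'(0)+g_\alpha*k .
\end{equation}
Indeed, $w=g_{2-\alpha}*(u-u(0)-tu'(0))$ is $C^1$ with $w(0)=w'(0)=0$. So $w''=k$ means $w=g_{2-\alpha}*(g_\alpha*k)$, and convolution with $g_{2-\alpha}$ is injective because $g_{\alpha-1}*g_{2-\alpha}=1$.

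Let $E_{\alpha,\beta}(z)=\sum_{j\ge0}z^j/\Gamma(\alpha j+\beta)$. For $\beta>0$ and a parameter $\lambda>0$, set
\[
e_\beta(t):=t^{\beta-1}E_{\alpha,\beta}(-\lambda t^\alpha)=\sum_{j\ge0}(-\lambda)^jg_{\alpha j+\beta}(t).
\]
Working term by term, we find
\begin{equation}\label{ident}
e_\beta+\lambda g_\alpha*e_\beta=g_\beta,\qquad
e_1=1-\lambda\,(1*e_\alpha),\qquad
e_{\beta+1}=1*e_\beta .
\end{equation}
The next bound and its proof are classical; compare \cite[Theorem 1.6]{Po}.

\begin{lemma}\label{ML}
There is $C=C(\alpha,\beta)$ such that
\begin{equation}\label{decay}
\lambda^{\sigma/\alpha}|e_\beta(t)|\le Ct^{\beta-1-\sigma}\qquad(\lambda,t>0,\ \ 0\le\sigma\le\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\psi\in(\pi/2,\pi/\alpha)$. Let $\mathcal C_\rho$ be the boundary of $\{|z|>\rho,\ |\arg z|<\psi\}$, run from $\infty e^{-i\psi}$ to $\infty e^{i\psi}$. Hankel's formula states that $1/\Gamma(s)=(2\pi i)^{-1}\int_{\mathcal C_\rho}e^zz^{-s}\,dz$. For $0\le x<\rho^\alpha$, summing a geometric series therefore gives
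\begin{equation}\label{hankel}
E_{\alpha,\beta}(-x)=\frac1{2\pi i}\int_{\mathcal C_\rho}\frac{e^zz^{\alpha-\beta}}{z^\alpha+x}\,dz .
\end{equation}
For $|\arg z|\le\psi$, projection onto the bisector of the angle between $z^\alpha$ and the positive axis shows that $|z^\alpha+x|\ge\cos(\alpha\psi/2)(|z|^\alpha+x)$. By Cauchy's theorem we may thus take $\rho=1$ for every $x\ge0$, and $|E_{\alpha,\beta}(-x)|\le C/(1+x)$ follows. Now put $x=\lambda t^\alpha$ and use $x^{\sigma/\alpha}\le1+x$.
\end{proof}

\section{The linear problem}\label{lin}

Given $u_0\in V_\gamma$, $u_1\in L^2(X)$ and $h\in C([0,T];L^2(X))$, consider
\begin{equation}\label{LI}
\D u+Au=h,\qquad u(0)=u_0,\quad u'(0)=u_1 .
\end{equation}

\begin{definition}\label{def-lin}
A \emph{weak solution} of \eqref{LI} on $(0,T)$ is a function $u$ with the following properties.
\begin{itemize}
\item Regularity: $u\in C([0,T];V_\gamma)\cap C^1([0,T];L^2(X))$ and $\D u\in L^1((0,T);V_{-\gamma})$.
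\item Initial conditions: $u(0)=u_0$ and $u'(0)=u_1$.
\item Variational identity: for each $\varphi\in V_\gamma$ and almost every $t\in(0,T)$,
\[
\langle\D u(t),\varphi\rangle+\E(u(t),\varphi)=(h(t),\varphi).
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{linear}
Problem \eqref{LI} has exactly one weak solution, namely
\begin{align}
u(t)=\sum_n\Big(&u_{0,n}E_{\alpha,1}(-\lambda_nt^\alpha)+u_{1,n}\,tE_{\alpha,2}(-\lambda_nt^\alpha)\notag\\
&+\int_0^t(t-s)^{\alpha-1}E_{\alpha,\alpha}(-\lambda_n(t-s)^\alpha)\,h_n(s)\,ds\Big)\varphi_n .\label{series}
\end{align}
It satisfies $\D u\in C([0,T];V_{-\gamma})$. Moreover, with $M>0$ depending only on $\alpha$,
\begin{equation}\label{est}
\|u(t)\|_{V_\gamma}+\|u'(t)\|_2\le M\Big(\|u_0\|_{V_\gamma}+\|u_1\|_2+\int_0^t(t-s)^{\alpha-2}\|h(s)\|_2\,ds\Big).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $\lambda>0$, $a,b\in\R$ and $\eta\in C[0,T]$. By \eqref{ident}, the function $y=ae_1+be_2+e_\alpha*\eta$ solves
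\begin{equation}\label{mode}
y+\lambda g_\alpha*y=a+bt+g_\alpha*\eta .
\end{equation}
There is no other continuous solution: if $d+\lambda g_\alpha*d=0$, then convolving with $e_\alpha$ gives $g_\alpha*d=0$, and so $d=0$. Again by \eqref{ident}, $y$ is $C^1$, with
\[
y'=-\lambda ae_\alpha+be_1+e_{\alpha-1}*\eta,\qquad y(0)=a,\quad y'(0)=b .
\]
Estimate \eqref{decay} gives
\[
|e_1|+\lambda^\gamma|e_2|+\lambda^{1-\gamma}|e_\alpha|\le C,\qquad
\lambda^\gamma|e_\alpha|+|e_{\alpha-1}|\le Ct^{\alpha-2}.
\]
Hence, with $C=C(\alpha)$,
\begin{equation}\label{scalar}
\lambda^\gamma|y(t)|+|y'(t)|\le C\Big(\lambda^\gamma|a|+|b|+\int_0^t(t-s)^{\alpha-2}|\eta(s)|\,ds\Big).
\end{equation}

\textbf{Step 2.} The $n$th coefficient in \eqref{series} is the function $y$ for $(\lambda,a,b,\eta)=(\lambda_n,u_{0,n},u_{1,n},h_n)$. Take $\ell^2$ norms of \eqref{scalar} over $N<n\le N'$ and use Minkowski's inequality. This proves \eqref{est} for that block of the series, with $u_0,u_1,h$ replaced by their projections onto the span of $\{\varphi_n:n>N\}$. These projections tend to zero as $N\to\infty$, and for $h$ they do so uniformly in time by Dini's theorem. So \eqref{series} converges in $C([0,T];V_\gamma)\cap C^1([0,T];L^2(X))$. Its sum $u$ has the required initial values and satisfies \eqref{est}.

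\textbf{Step 3.} Let $v\in C([0,T];V_\gamma)\cap C^1([0,T];L^2(X))$ have the required initial values. Then $h-Av\in C([0,T];V_{-\gamma})$, and $v$ is a weak solution if and only if $\D v=h-Av$. By \eqref{volt}, this means that
\[
v=u_0+tu_1+g_\alpha*(h-Av),
\]
that is, each coefficient $v_n$ solves its equation \eqref{mode}. By Step 1, this holds if and only if $v=u$.
\end{proof}

\section{The semi-linear problem}\label{semi}

We make a single assumption on the nonlinearity.
\begin{itemize}
\item[\textbf{(Hf)}] $f\in C^1(\R)$. If $\alpha\theta\ge1$, then in addition $|f'(\xi)|\le C(1+|\xi|^{r-1})$ for all $\xi\in\R$, where
\[
r\in(1,\infty)\text{ is arbitrary if }\alpha\theta=1,\qquad
r=\frac{\alpha\theta}{\alpha\theta-1}\text{ if }\alpha\theta>1 .
\]
\end{itemize}
By Lemma \ref{embed}, $V_\gamma\hookrightarrow L^\infty(X)$ if $\alpha\theta<1$, and $V_\gamma\hookrightarrow L^{2r}(X)$ otherwise. The value of $\alpha\theta$ matters only in the next lemma. Let $B_R$ be the closed ball of radius $R$ about $0$ in $V_\gamma$.

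\begin{lemma}\label{lip}
Assume \textup{(Hf)}. Then $f$ maps $V_\gamma$ into $L^2(X)$, and for each $R>0$ there is $L_R>0$ such that
\[
\|f(v)-f(w)\|_2\le L_R\|v-w\|_{V_\gamma}\qquad(v,w\in B_R).
\]
\end{lemma}

\begin{proof}
Write $f(v)-f(w)=\kappa\cdot(v-w)$, with $\kappa=\int_0^1f'(w+\tau(v-w))\,d\tau$. If $\alpha\theta<1$, then $\|\kappa\|_\infty$ is bounded in terms of $R$. Otherwise $|\kappa|\le C(1+|v|^{r-1}+|w|^{r-1})$, so $\|\kappa\|_{2r/(r-1)}$ is bounded in terms of $R$. In both cases H\"older's inequality gives
\begin{equation}\label{mult}
\|\kappa\varphi\|_2\le L_R\|\varphi\|_{V_\gamma}\qquad(\varphi\in V_\gamma).
\end{equation}
Take $\varphi=v-w$, and note that the constant $f(0)$ lies in $L^2(X)$.
\end{proof}

In particular $f(u)\in C([0,T];L^2(X))$ whenever $u\in C([0,T];V_\gamma)$.

\begin{definition}\label{def-nl}
A function $u\in C([0,T];V_\gamma)$ is a \emph{weak solution} of \eqref{NL} on $(0,T)$ if it is a weak solution of \eqref{LI} with $h=f(u)$.
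\end{definition}

\begin{theorem}\label{local}
Assume \textup{(Hf)}, and let $u_0\in V_\gamma$ and $u_1\in L^2(X)$. Then \eqref{NL} has a weak solution on $(0,T^\star)$ for some $T^\star>0$, which depends on the initial data only through $\|u_0\|_{V_\gamma}+\|u_1\|_2$. On any interval $(0,T)$ there is at most one weak solution. It is given by \eqref{series} with $h=f(u)$, and
\begin{equation}\label{extra}
\D u\in C([0,T];V_{-\gamma}),\qquad
u\in C([0,T];L^{2r}(X))\ \text{ if }\alpha\theta\ge1 .
\end{equation}
\end{theorem}

\begin{theorem}\label{maximal}
Under the same assumptions, every weak solution on a bounded interval $(0,T)$ extends to a weak solution on $(0,T+\tau)$ for some $\tau>0$. Let $T_{\max}$ be the supremum of the times of existence. Then either $T_{\max}=\infty$, or
\[
\limsup_{t\uparrow T_{\max}}\|u(t)\|_{V_\gamma}=\infty .
\]
\end{theorem}

\begin{remark}\label{compare}
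Let us check that Theorem \ref{local} contains \cite[Theorem 4.4]{AGKW}. Part (I) of that theorem is the range $\alpha\theta<1$, with $f\in C^1(\R)$ and $f(0)=0$. Part (II) is the range $\alpha\theta\ge1$, with $f(0)=0$ and $|f'(\xi)|\le C|\xi|^{r-1}$ for the same $r$ as above. Both hypotheses imply (Hf).

A weak solution in the sense of \cite[Definitions 4.1 and 4.2]{AGKW} is one in our sense, so uniqueness carries over. Those definitions ask for the following additional properties.
\begin{itemize}
\item As $t\downarrow0$, $(u(t),u'(t))\to(u_0,u_1)$ in $V_\sigma\times V_{-\beta}$, for some $0\le\sigma<\gamma$ and $0<\beta\le1-\gamma$.
\item In part (I), $\D u\in C([0,T];V_{-\gamma})$.
\item In part (II), for a given $q\in(1/(\alpha-1),\infty]$, one has $u\in L^{rq}((0,T);L^{2r}(X))$ and $\D u\in C([0,T];V_{-\gamma})+L^q((0,T);L^2(X))$.
\end{itemize}
The first follows from the continuity of $(u,u')$ in $V_\gamma\times L^2(X)$, and the other two from \eqref{extra}. So existence carries over too.
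\end{remark}

\section{An example and concluding remarks}\label{ex}

Nothing in this section is used in the proofs of the main results.

\subsection{Elliptic operators in divergence form}

Let $\Omega\subset\R^d$, $d\ge3$, be bounded and open. Let $A$ be the Dirichlet realization of a symmetric, uniformly elliptic operator in divergence form with bounded measurable coefficients. Then $q_A=d/(d-2)$ and $\theta=d/4$. For $d=3$, assumption (Hf) allows every $f\in C^1(\R)$ if $\alpha<4/3$, any polynomial growth of $f'$ if $\alpha=4/3$, and the exponent $r=3\alpha/(3\alpha-4)$ if $\alpha>4/3$. Further operators satisfying the standing assumptions are listed in \cite[Section 5]{AGKW}.

\subsection{Final remarks}

\begin{remark}\label{rem-cap}
Weak solutions satisfy the equation with the classical formula \eqref{cap}, read in $V_{-1}$. By \eqref{mult} and duality, $\|f(v)-f(w)\|_{V_{-\gamma}}\le L_R\|v-w\|_2$ on $B_R$. Hence $k=f(u)-Au$ is Lipschitz from $[0,T]$ into the Hilbert space $V_{-1}$. Differentiating \eqref{volt} twice, we obtain
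\[
u''=g_{\alpha-1}k(0)+g_{\alpha-1}*k'\in L^1((0,T);V_{-1}),
\]
and so $g_{2-\alpha}*u''=k(0)+1*k'=k$. Conversely, \eqref{cap} and \eqref{capw} agree whenever $u'\in W^{1,1}((0,T);V_{-1})$. Thus our theorems hold with either reading of $\D$.
\end{remark}

\begin{remark}\label{rem-strong}
Every weak solution is also strong, in the sense that $Au$ and $\D u$ belong to $L^1((0,T);L^2(X))$. In the range $\alpha\theta\ge1$, this is obtained in \cite[Theorem 4.8]{AGKW} under an extra integrability condition on $\|u(t)\|_\infty$.

By \eqref{decay}, the two data terms in \eqref{series} have $V_1$ norm $O(t^{1-\alpha})$, which is integrable. An integration by parts in \eqref{hankel} gives $|E_{\alpha,\alpha}(-x)|\le C(1+x)^{-2}$, so $\int_0^\infty\lambda|e_\alpha|\,dt\le C$ uniformly in $\lambda$. We apply Young's inequality to each mode, as is done in \cite{SY} for $\alpha<1$, and sum the squares. This puts the last term of \eqref{series} in $L^2((0,T);V_1)$. Finally, $\D u=f(u)-Au$.
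\end{remark}

\begin{remark}\label{rem-vel}
As printed, \cite[Theorem 4.6]{AGKW} asserts that $\|u(t)\|_{V_\gamma}$ and $\|u'(t)\|_2$ are both unbounded when $T_{\max}<\infty$. Its proof derives a contradiction from a bound on their sum, which shows that at least one of them is unbounded. Theorem \ref{maximal} sharpens this by showing that the first always is. We make no claim about the second.
\end{remark}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[\textbf{Proof of Theorems \ref{local} and \ref{maximal}}]
\textbf{Step 1. The cut-off problem.} Fix $R>0$. The nearest-point projection $P_R$ of the Hilbert space $V_\gamma$ onto $B_R$ is $1$-Lipschitz. By Lemma \ref{lip}, the map $F_R(v):=f(P_Rv)$ is $L_R$-Lipschitz from all of $V_\gamma$ into $L^2(X)$, and
\[
\|F_R(v)\|_2\le K_R:=\|f(0)\|_2+RL_R .
\]
Let $T>0$ be arbitrary. For $v\in C([0,T];V_\gamma)$, let $\Phi(v)$ be the weak solution of \eqref{LI} with $h=F_R(v)$. Equip $C([0,T];V_\gamma)$ with the complete norm
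\[
|v|_\omega=\max_{0\le t\le T}e^{-\omega t}\|v(t)\|_{V_\gamma},\qquad\omega>0 .
\]
The difference $\Phi(v)-\Phi(w)$ solves \eqref{LI} with zero initial data, so \eqref{est} gives
\[
|\Phi(v)-\Phi(w)|_\omega\le ML_R\,|v-w|_\omega\int_0^\infty s^{\alpha-2}e^{-\omega s}\,ds
=\frac{ML_R\Gamma(\alpha-1)}{\omega^{\alpha-1}}\,|v-w|_\omega .
\]
For large $\omega$ this is a contraction, so $\Phi$ has exactly one fixed point in $C([0,T];V_\gamma)$. The restriction of a fixed point to a shorter interval is again a fixed point. Hence these fixed points are the restrictions of one function $u^R\in C([0,\infty);V_\gamma)$.

Since $F_R=f$ on $B_R$, we obtain the following statement, from which all the assertions follow.
\begin{itemize}
\item[$(*)$] \emph{A continuous function $u:[0,T]\to B_R$ is a weak solution of \eqref{NL} on $(0,T)$ if and only if $u=u^R$ on $[0,T]$.}
\end{itemize}

\textbf{Step 2. Existence.} Take $R=1+M(\|u_0\|_{V_\gamma}+\|u_1\|_2)$. By \eqref{est},
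\[
\|u^R(t)\|_{V_\gamma}\le R-1+\frac{MK_R}{\alpha-1}\,t^{\alpha-1}\le R
\qquad\text{for }\ 0\le t\le T^\star:=\Big(\frac{\alpha-1}{MK_R}\Big)^{1/(\alpha-1)}.
\]
By $(*)$, $u^R$ is a weak solution on $(0,T^\star)$.

\textbf{Step 3. Uniqueness and regularity.} Any two weak solutions on $(0,T)$ take their values in a common ball $B_R$, so both equal $u^R$ by $(*)$. The series representation and \eqref{extra} follow from Theorem \ref{linear} with $h=f(u)$ and from Lemma \ref{embed}. This proves Theorem \ref{local}.

\textbf{Step 4. Extension and blow-up.} Let $T<\infty$. Suppose that $u$ is a weak solution on $(0,T')$ for every $T'<T$, and that $\sup_{t<T}\|u(t)\|_{V_\gamma}<\infty$. Choose $R$ larger than this supremum. By $(*)$, $u=u^R$ on $[0,T)$. As $u^R$ is continuous on $[0,\infty)$, it stays in $B_R$ up to some time $T+\tau$ with $\tau>0$. By $(*)$ again, $u^R$ is a weak solution on $(0,T+\tau)$, and it extends $u$.

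This applies to every weak solution on $(0,T)$, which proves the first assertion of Theorem \ref{maximal}. By uniqueness, the weak solutions on the intervals $(0,T')$ with $T'<T_{\max}$ are the restrictions of one function $u\in C([0,T_{\max});V_\gamma)$. If $T_{\max}$ were finite and $u$ bounded in $V_\gamma$, we could extend $u$ beyond $T_{\max}$, which is impossible.
\end{proof}

\end{document}
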